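\documentclass[]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cG}{\mathcal G}
\newcommand{\be}{\mathbf e}

\title{Classification and long-time asymptotics of the rational solutions
to the derivative NLS equation and the massive Thirring model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All rational solutions with finite mass are determined for the derivative NLS
equation and for the massive Thirring model. Each nonzero one is shown to come
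from a single Jordan block of some size $N$ at an embedded eigenvalue of the
Kaup--Newell system, to depend on $2N$ real parameters besides that eigenvalue,
and to have mass $4\pi N.$ For the derivative NLS equation the same conclusion is
reached when the solution is only assumed to be rational on a half line at two
instants. The conjecture of Zhao, He, Feng, and Pelinovsky on the real zeros of the
leading-order polynomial is proved for every $N.$ Finally, the solutions with any
number of embedded eigenvalues of any multiplicities are shown to split in $L^2$
into algebraic solitons, and the trajectories are obtained explicitly.
\end{abstract}

\section{Introduction}
\label{sec1}

In this paper we determine all the rational solutions to the derivative NLS
(nonlinear Schr\"odinger) equation
\begin{equation}\label{dnls}
iq_t+q_{xx}+i(|q|^2q)_x=0
\end{equation}
and to the massive Thirring model
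\begin{equation}\label{mtm}
i(u_t+u_x)+v=|v|^2u,\qquad i(v_t-v_x)+u=|u|^2v,
\end{equation}
where $x$ and $t$ are real and the unknowns are complex valued. The mass is
$\int|q|^2dx$ for \eqref{dnls} and $\int(|u|^2+|v|^2)\,dx$ for \eqref{mtm}.
By a \emph{rational solution} we mean a smooth solution on $\mathbb R^2$ with finite
mass for which $q,$ or the pair $(u,v),$ is the product of a plane wave
$e^{i(k_1x+k_2t)},$ with $k_1$ and $k_2$ real, and a rational function of $(x,t).$

Both equations are integrable \cite{KN,KM}, and both are associated with the
Kaup--Newell system
\begin{equation}\label{kn}
\psi_x=U\psi,\qquad U:=i\zeta^2\sigma_3+\zeta\,Q[q],\qquad
Q[q]:=\begin{bmatrix}0&q\\ \bar q&0\end{bmatrix}.
\end{equation}
Here $\zeta$ is the spectral parameter, and we write $\lambda:=\zeta^2,$
$\sigma_3:=\diag\{1,-1\},$ and $\sigma_1:=Q[1].$ An overbar denotes complex
conjugation, a dagger denotes the adjoint, and real and imaginary parts of matrices
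are taken entrywise. The simplest rational solution to \eqref{dnls} is the algebraic soliton
\begin{equation}\label{one}
q=\frac{2i\gamma}{\bar\gamma^2}\,e^{2i\zeta_1^2(x-2\zeta_1^2t)},\qquad
\gamma=\frac1{2\zeta_1}-2i\zeta_1(x-4\zeta_1^2t),\qquad \zeta_1>0.
\end{equation}
It has mass $4\pi$ and decays like $1/x,$ and its eigenvalue $\zeta_1$ is embedded
in the continuous spectrum of \eqref{kn}. Such solutions are therefore not covered
by the usual inverse scattering theory or by the soliton resolution theorem of
\cite{JLPS}. They are nevertheless central in the study of \eqref{dnls}. Bahouri and
Perelman \cite{BP} identify the algebraic multi-soliton states, i.e. the nonzero
potentials with a trivial transmission coefficient, as the only candidates for blow-up
profiles, and they show that such states satisfy ordinary differential equations.

Embedded eigenvalues of higher multiplicity were anticipated by Klaus, Pelinovsky,
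and Rothos \cite{KPR}. Higher-order rational solutions to \eqref{dnls} were
constructed by Darboux transformations in \cite{GLL,ZGXWH}, and the second-order
rational solution to \eqref{mtm} was found and analyzed by Han, He, and Pelinovsky
\cite{HHP}. The work closest to ours is that of Zhao, He, Feng, and Pelinovsky
\cite{ZHFP}. For each $N$ they construct a $2N$-parameter family of bounded rational
solutions to \eqref{mtm} whose denominator has degree $N^2.$ They count the poles for
large $|t|,$ evaluate the mass, and describe the slow scattering of $N$ solitons,
all under the assumption that a certain polynomial $\hat p_N$ has exactly $N$ real
zeros. They check that assumption for $N\le6$ and leave it as a conjecture.
These papers produce families of solutions. Whether there are any other rational
solutions is a question that was answered long ago for the KdV equation
\cite{AMM,AM}, but to our knowledge it has not been answered for \eqref{dnls} or \eqref{mtm}.

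We settle both the completeness question and the conjecture. We show that one
explicit formula gives every rational solution (Theorems~\ref{t:dnls} and
\ref{t:mtm}). For \eqref{dnls} much less than rationality is needed. It is enough
that, at two different times and on a half line, the solution is a plane wave times
a convergent power series in $1/x.$ We also prove the conjecture of \cite{ZHFP}
(Corollary~\ref{c:conj}). Beyond that, for any number of embedded eigenvalues with any
multiplicities, we establish the convergence in $L^2$ to a sum of algebraic solitons
with explicit positions and phases (Theorem~\ref{t:long}).

Several of our tools come from earlier work. The description of multiple bound
states by Jordan blocks and Sylvester equations is used by Aktosun, Demontis, and
van der Mee \cite{ADM} for the NLS equation and by Aktosun and Ercan \cite{AE} for
the discrete Kaup--Newell system; see also \cite{MY}. For an embedded eigenvalue the
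Sylvester equation is singular, and we prescribe its solution through a sine kernel.
The verification of our formula is the dressing argument of Zakharov and Shabat
\cite{ZS}. The use of rescaled determinants to locate the constituents of a rational
solution appears in \cite{YY,ZHFP}. The idea of comparing the growth of a scattering
coefficient at two times goes back to Zhang \cite{Z}, who used it for solutions to the
NLS equation that vanish on a half line.

The remaining sections are arranged in the following way. In Section~\ref{sec2} we
construct the explicit solutions. In Section~\ref{sec3} we evaluate their mass and
count their poles. In Section~\ref{sec4} we prove the conjecture on the real zeros,
and in Section~\ref{sec5} we obtain the long-time asymptotics. In Section~\ref{sec6}
we analyze \eqref{kn} when the potential is analytic at $+\infty.$ Finally, in
Section~\ref{sec7} we prove the classification theorems.

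\section{The linear systems and the explicit solutions}
\label{sec2}

In this section we associate a solution to each of \eqref{dnls} and \eqref{mtm} with
any finite set of embedded eigenvalues and multiplicities. We first record the two Lax pairs. Let
\begin{equation}\label{Vd}
V:=-2i\zeta^4\sigma_3-2\zeta^3Q[q]-i\zeta^2|q|^2\sigma_3+\zeta\,Q[h].
\end{equation}
The compatibility condition $U_t-V_x+[U,V]=0$ is equivalent to $h=iq_x-|q|^2q$ and
$q_t=h_x,$ and hence to \eqref{dnls}. For \eqref{mtm} we use $\xi:=(t+x)/4$ and
$\eta:=(t-x)/4,$ in which the equations become
\begin{equation}\label{char}
iu_\xi+2v=2|v|^2u,\qquad iv_\eta+2u=2|u|^2v.
\end{equation}
They imply $(|u|^2)_\xi+(|v|^2)_\eta=0,$ and so there is a unimodular function $\delta$ with
\begin{equation}\label{del}
\delta_\xi=2i|v|^2\delta,\qquad \delta_\eta=-2i|u|^2\delta.
\end{equation}
In that case we let
\begin{equation}\label{Vm}
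q:=-2i\,\overline{\delta v},\qquad g:=-2i\,\overline{\delta u},\qquad
V:=i(\zeta^{-2}+2|u|^2)\sigma_3+\zeta^{-1}Q[g].
\end{equation}
The off-diagonal part of $U_\eta-V_\xi+[U,V]=0$ reads $g_\xi=-2iq$ and
$q_\eta=4i|u|^2q-2ig.$ When \eqref{del} holds, these two equations are equivalent to
\eqref{char}, and they imply the diagonal part. The matrices $U$ and $V$ have the symmetries
\begin{equation}\label{sym}
F(-\zeta)=\sigma_3F(\zeta)\sigma_3,\qquad \overline{F(\bar\zeta)}=\sigma_1F(\zeta)\sigma_1.
\end{equation}

Our data consist of distinct positive numbers $\zeta_1,\dots,\zeta_n,$ multiplicities
$m_1,\dots,m_n$ with sum $N,$ and a real polynomial $\varphi.$ We let
$\theta(\zeta):=x\,p(\zeta)-t\,\omega(\zeta)+\varphi(\zeta),$ where
\begin{equation}\label{disp}
\begin{cases}
p=\zeta^2,\quad \omega=2\zeta^4&\text{for \eqref{dnls}},\\[2pt]
p=\frac14(\zeta^2-\zeta^{-2}),\quad \omega=-\frac14(\zeta^2+\zeta^{-2})&\text{for \eqref{mtm}}.
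\end{cases}
\end{equation}
In the second case $\theta=\zeta^2\xi+\zeta^{-2}\eta+\varphi.$ Let $A$ be block
diagonal with the $m_j\times m_j$ Jordan blocks $\zeta_jI+L,$ where $L$ has ones on
the subdiagonal. Let $B$ be the column vector whose $j$th block is $(1,0,\dots,0)^T.$
The $j$th block of $f(A)B$ then lists the first $m_j$ Taylor coefficients of $f$ at
$\zeta_j.$ Similarly, we write $\langle F\rangle$ for the $N\times N$ matrix whose
$(j,l)$ block lists the Taylor coefficients of $F(\zeta,\mu)$ at $(\zeta_j,\zeta_l)$ of
orders less than $m_j$ in $\zeta$ and less than $m_l$ in $\mu.$ We have
$\langle f_1(\zeta)Ff_2(\mu)\rangle=f_1(A)\langle F\rangle f_2(A)^T.$ Define
\begin{equation}\label{PG}
P:=\Big\langle\frac{\cos(\theta(\zeta)-\theta(\mu))}{\zeta+\mu}\Big\rangle,\qquad
G:=\Big\langle\frac{\sin(\theta(\zeta)-\theta(\mu))}{\zeta-\mu}\Big\rangle,
\end{equation}
\begin{equation}\label{Gam}
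\Gamma:=P-iG,\qquad \tau:=\det\Gamma,\qquad w:=e^{i\theta(A)}B,
\end{equation}
\begin{equation}\label{rnd}
\rho:=w^T\Gamma^{-1}w,\qquad \nu:=w^T\Gamma^{-1}A^{-2}w,\qquad
\delta:=1-w^T\Gamma^{-1}A^{-1}\bar w.
\end{equation}
The matrices $P$ and $G$ are real and symmetric. Only the Taylor coefficients of
$\varphi$ of order less than $2m_j$ at each $\zeta_j$ enter these formulas, and
those $2N$ real numbers can be prescribed freely.

The first proposition shows that the quantities in \eqref{rnd} are never singular.

\begin{proposition}\label{p:reg}
For all real $x$ and $t$ the matrix $P$ is positive definite, $\Gamma$ is invertible, and
\begin{equation}\label{tau}
\tau=\det P\,\prod_{l=1}^N(1-i\kappa_l),\qquad \delta=(-1)^N\,\bar\tau/\tau,
\end{equation}
where $\kappa_1\le\dots\le\kappa_N$ are the eigenvalues of $P^{-1/2}GP^{-1/2}.$
\end{proposition}

\begin{proof}
From \eqref{PG} we get $AP+PA^T=\re(ww^\dagger)$ and $AG-GA^T=\im(ww^\dagger).$ The
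first equation gives $\be^TP\be=\int_0^\infty|\be^Te^{-rA}w|^2dr$ for every real vector
$\be.$ This is positive for $\be\ne0$ because $w$ is cyclic for $A.$ The formula for
$\tau$ follows, and hence $\tau\neq0.$ The two equations also give
$A\Gamma+\bar\Gamma A^T=\bar ww^T.$ Therefore
$\tau\delta=\det(\Gamma-A^{-1}\bar ww^T)=\det(-A^{-1}\bar\Gamma A^T)=(-1)^N\bar\tau.$
\end{proof}

Next we characterize $\rho,$ $\nu,$ $\delta$ by an interpolation problem. Its unique
solvability is used again in the classification.

\begin{proposition}\label{p:int}
There is exactly one rational $2\times2$ matrix $M(\zeta)$ with the following properties:
\begin{enumerate}
\item[\rm(a)] $M(\infty)=I,$ $M(-\zeta)=\sigma_3M(\zeta)\sigma_3,$ and the only possible
poles are at the points $\pm\zeta_j,$ with order at most $m_j.$
\item[\rm(b)] $M(\zeta)\,(e^{i\theta(\zeta)},e^{-i\theta(\zeta)})^T=O((\zeta-\zeta_j)^{m_j})$
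as $\zeta\to\zeta_j,$ for $1\le j\le n.$
\end{enumerate}
That matrix satisfies \eqref{sym}, and with $D:=\diag\{\delta,\bar\delta\}$ we have
\begin{equation}\label{Mexp}
M=I-\zeta^{-1}Q[\rho]+O(\zeta^{-2}),\quad\zeta\to\infty;\qquad
M=D+\zeta\,Q[\nu]+O(\zeta^2),\quad\zeta\to0.
\end{equation}
\end{proposition}

\begin{proof}
By (b), the functions $M_{11}e^{i\theta}$ and $-M_{12}e^{-i\theta}$ have the same
principal parts at the $\zeta_j.$ The sum of those principal parts is
$\mathbf h(\zeta-A)^{-1}B$ for a unique row vector $\mathbf h.$ Thus (a) forces
\[
M_{11}=1+\mathbf h\big[(\zeta-A)^{-1}-(\zeta+A)^{-1}\big]\bar w,\qquad
M_{12}=-\mathbf h\big[(\zeta-A)^{-1}+(\zeta+A)^{-1}\big]w.
\]
For any $\mathbf h$ these expressions give
\[
M_{11}e^{i\theta}+M_{12}e^{-i\theta}=e^{i\theta(\zeta)}
-2\mathbf h\left[\frac{\cos(\theta(\zeta)-\theta(A))}{\zeta+A}
-i\,\frac{\sin(\theta(\zeta)-\theta(A))}{\zeta-A}\right]B.
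\]
The right-hand side is analytic at each $\zeta_j,$ and its row of Taylor coefficients is
$w^T-2\mathbf h\Gamma.$ Hence the first row of (b) holds if and only if
$2\mathbf h=w^T\Gamma^{-1}.$ A row $(M_{21},M_{22})$ meets the requirements for the second row
if and only if $(\overline{M_{22}(\bar\zeta)},\overline{M_{21}(\bar\zeta)})$ meets those for
the first. This proves the existence, the uniqueness, and \eqref{sym}. Expanding
$M_{11}$ and $M_{12}$ gives \eqref{Mexp}.
\end{proof}

We can now present the solution formulas.

\begin{theorem}\label{t:sol}
With the respective choices in \eqref{disp}, the functions
\begin{equation}\label{sol}
q=2i\,\bar\delta^{\,2}\rho\qquad\text{and}\qquad (u,v)=(\bar\nu,-\delta\bar\rho)
\end{equation}
are smooth solutions to \eqref{dnls} and \eqref{mtm} on $\mathbb R^2.$ The matrix
$\Psi:=D^{-1}Me^{i(\theta-\varphi)\sigma_3}$ solves the corresponding Lax pair, and
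the mass density $|q|^2$ or $|u|^2+|v|^2$ equals $-4\,\partial_x\arg\tau.$
\end{theorem}

\begin{proof}
Near $\zeta_j,$ Proposition~\ref{p:int} gives
\[
\Psi\begin{bmatrix}e^{i\varphi}&0\\ e^{-i\varphi}&e^{-i\varphi}\end{bmatrix}
=\mathcal H\,\diag\{(\zeta-\zeta_j)^{m_j},(\zeta-\zeta_j)^{-m_j}\}
\]
with $\mathcal H$ analytic. Hence the even function $\det M$ has no poles, and
$\det M=\det\mathcal H=1.$ If $\partial$ is any derivative in the $(x,t)$ plane, then
$(\partial\Psi)\Psi^{-1}=(\partial\mathcal H)\mathcal H^{-1}$ is analytic at $\zeta_j,$
and by parity at $-\zeta_j.$ With $\tilde M:=D^{-1}M$ and
$\Sigma:=i\tilde M\sigma_3\tilde M^{-1},$ we conclude that
\begin{equation}\label{log}
(\partial\Psi)\Psi^{-1}=(\partial\tilde M)\tilde M^{-1}+(\partial\theta)\,\Sigma
\end{equation}
is a Laurent polynomial in $\zeta$ satisfying \eqref{sym}. The first term on the right
vanishes at $\zeta=0$ and equals $-(\partial\delta/\delta)\sigma_3$ at $\zeta=\infty.$
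With $q=2i\bar\delta^2\rho$ and $g=-2i\bar\delta\nu,$ from \eqref{Mexp} and $\det M=1$ we get
\[
\begin{aligned}
\Sigma&=i\sigma_3+\zeta^{-1}Q[q]+\tfrac i2|q|^2\zeta^{-2}\sigma_3+O(\zeta^{-3}),&&\zeta\to\infty,\\
\Sigma&=i\sigma_3+\zeta\,Q[g]+2i|\nu|^2\zeta^2\sigma_3+O(\zeta^3),&&\zeta\to0.
\end{aligned}
\]
For $\partial\theta=\zeta^2$ it follows that \eqref{log} equals $U$ and that
$\partial\delta=\frac i2|q|^2\delta.$ For $\partial\theta=-2\zeta^4$ it has the form
\eqref{Vd}. For $\partial\theta=\zeta^{-2}$ it equals the matrix $V$ in \eqref{Vm}, and
$\partial\delta=-2i|\nu|^2\delta.$ In the Thirring case \eqref{del} and \eqref{Vm}
therefore hold for the pair in \eqref{sol}. The compatibility conditions now yield
\eqref{dnls} and \eqref{mtm}. In both cases $\delta_x/\delta$ is $i/2$ times the mass
density, and by \eqref{tau} it also equals $-2i\,\partial_x\arg\tau.$
\end{proof}

For $N=1$ and $\varphi=0,$ the first formula in \eqref{sol} is \eqref{one}. For
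\eqref{mtm} with $n=1,$ $\zeta_1=1,$ $N=2,$ $\varphi=0$ we find
$48\tau=3-24ix-24x^2-32ix^3-16x^4+48t^2,$ which is the denominator of the symmetric
double soliton in \cite{HHP}.

\section{The mass and the poles}
\label{sec3}

In this section we analyze \eqref{sol} for large $|x|$ by a rescaling that we later
also use for large $|t|.$ For a real power series $f$ with $f(0)=0,$ let $w_m[f]$ be the
column of the first $m$ Taylor coefficients of $e^{if(\alpha)}$ at $\alpha=0.$ Let
$\cG_m[f]$ be the $m\times m$ matrix of the Taylor coefficients at $(0,0)$ of
\begin{equation}\label{K}
K(\alpha,\beta):=\frac{\sin(f(\alpha)-f(\beta))}{\alpha-\beta}.
\end{equation}
Their entries are polynomials in the coefficients of $f$ of order less than $2m.$
The matrix $\cG_m[\alpha]=\frac12\int_{-1}^1w_m[r\alpha]\,w_m[r\alpha]^\dagger dr$ is positive definite.

Given small nonzero real numbers $\epsilon_j,$ let $S$ be the diagonal matrix with the
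blocks $\diag\{1,\epsilon_j,\dots,\epsilon_j^{m_j-1}\},$ and let
$f_j(\alpha):=\theta(\zeta_j+\epsilon_j\alpha)-\theta(\zeta_j).$ Suppose that the
coefficients of $f_j$ of order less than $2m_j$ stay bounded. We substitute
$\zeta=\zeta_j+\epsilon_j\alpha$ and $\mu=\zeta_l+\epsilon_l\beta$ in \eqref{PG}. With
subscripts indicating blocks, and for any fixed function $h$ analytic at the $\zeta_j,$ we obtain
\begin{equation}\label{scale}
\begin{aligned}
(S\,h(A)w)_j&=h(\zeta_j)\,e^{i\theta(\zeta_j)}\,w_{m_j}[f_j]+O(\epsilon_j),\\
(S\Gamma S)_{jj}&=-\frac i{\epsilon_j}\,\cG_{m_j}[f_j]
+\frac1{2\zeta_j}\re\big(w_{m_j}[f_j]\,w_{m_j}[f_j]^\dagger\big)+O(\epsilon_j),\\
(S\Gamma S)_{jl}&=O(1),\qquad j\ne l.
\end{aligned}
\end{equation}

The following theorem collects the consequences of \eqref{scale} at a fixed time.

\begin{theorem}\label{t:mass}
For the solutions in \eqref{sol} and for every $t,$ the following statements hold:
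\begin{enumerate}
\item[\rm(a)] As $x\to\pm\infty$ the quantities $\rho,$ $\nu,$ $\delta-1,$ and
$M(\zeta)-I$ for fixed $\zeta\neq\pm\zeta_j$ are $O(1/|x|).$
\item[\rm(b)] The mass equals $4\pi N.$
\item[\rm(c)] If $n=1,$ then the solution is rational, and $\tau$ is a polynomial in
$(x,t)$ of degree $N^2$ in $x$ with a constant leading coefficient.
\item[\rm(d)] If $n=1,$ then $\tau$ has $N(N-1)/2$ zeros in $\im x>0$ and $N(N+1)/2$ zeros
in $\im x<0,$ counted with multiplicity.
\end{enumerate}
For \eqref{mtm}, statements {\rm(a)} and {\rm(c)} also hold with $(\xi,\eta)$ in place of $(x,t).$
\end{theorem}

\begin{proof}
Take $\epsilon_j=1/\theta'(\zeta_j).$ Since $p'>0,$ we have
$1/\epsilon_j=p'(\zeta_j)x+O(1)$ and $f_j=\alpha+O(1/|x|)$ coefficientwise. By
\eqref{scale}, the matrix $SPS$ is bounded and $x^{-1}SGS$ tends to a positive definite
matrix. Hence $(S\Gamma S)^{-1}=O(1/|x|),$ which together with the first line of
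\eqref{scale} gives (a). The Rayleigh quotients of the pair $(SGS,SPS)$ show that every
$\kappa_l$ tends to $\pm\infty$ as $x\to\pm\infty.$ By \eqref{tau}, the continuous branch
$\arg\tau=-\sum_l\arctan\kappa_l$ decreases by $N\pi$ along the real line, and (b)
follows from Theorem~\ref{t:sol}.

If $n=1,$ the entries of $\Gamma$ and of $e^{-i\theta(\zeta_1)}w$ are polynomials in
$(x,t).$ From \eqref{scale} we get
$\tau\sim(-i)^N(p'(\zeta_1)x)^{N^2}\det\cG_N[\alpha],$ which proves (c). Each zero of
$\tau$ in $\pm\im x>0$ contributes $\pm\pi$ to the change in $\arg\tau,$ and this proves
(d). The last assertion follows by the same argument with $\zeta^2$ in place of $p.$
\end{proof}

We remark that, for $n=1,$ parts (a) and (c) imply that the solution $q$ to
\eqref{dnls} belongs to $C(\mathbb R;H^3(\mathbb R)).$

\section{The real zeros of the limiting polynomial}
\label{sec4}

In this section we study the polynomials
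\begin{equation}\label{H}
H_m(y):=\det\cG_m[y\alpha+\alpha^2],
\end{equation}
of which the first two are $H_1=y$ and $H_2=y^4/3-1.$ Changing the signs of
$\alpha,$ $\beta,$ and $f$ in \eqref{K} shows that $\det\cG_m[y\alpha-\alpha^2]=H_m(y)$
and $H_m(-y)=(-1)^mH_m(y).$

We begin with the structure of the kernel at a real zero.

\begin{proposition}\label{p:ker}
Assume that $y$ is a real zero of $H_m$ and that $s=\pm1.$ Let $f=y\alpha+s\alpha^2,$
$\cG=\cG_m[f],$ and $\mathbf w=w_m[f].$ Let $\cG^{(l)}$ be the derivative of
$\cG_m[f+\varepsilon\alpha^l]$ with respect to $\varepsilon$ at $\varepsilon=0.$
Then the following statements hold:
\begin{enumerate}
\item[\rm(a)] The kernel of $\cG$ is spanned by one real unit vector $\be,$ and $\be^T\mathbf w\ne0.$
\item[\rm(b)] $\be^T\cG^{(l)}\be=(-sy/2)^{l-1}\,|\be^T\mathbf w|^2$ for $l=1,2,3.$
\end{enumerate}
\end{proposition}

\begin{proof}
The matrix $\cG^{(l)}$ consists of the Taylor coefficients of
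$\cos(f(\alpha)-f(\beta))\,(\alpha^l-\beta^l)/(\alpha-\beta).$ From this and \eqref{K} we get
\begin{equation}\label{id1}
\cG^{(1)}=\re(\mathbf w\mathbf w^\dagger),\qquad \cG^{(2)}=L\cG^{(1)}+\cG^{(1)}L^T,\qquad
L\cG-\cG L^T=\im(\mathbf w\mathbf w^\dagger).
\end{equation}
For $l=1,2$ a direct differentiation gives
\[
\Big[\alpha^l\partial_\alpha+\tfrac l2\alpha^{l-1}+\beta^l\partial_\beta+\tfrac l2\beta^{l-1}\Big]K
=\cos(f(\alpha)-f(\beta))\,\frac{\alpha^lf'(\alpha)-\beta^lf'(\beta)}{\alpha-\beta}.
\]
The operator $\alpha^l\partial_\alpha+\frac l2\alpha^{l-1}$ maps multiples of
$\alpha^m$ to multiples of $\alpha^m.$ It therefore acts on the first $m$ Taylor
coefficients through a matrix $X_l,$ and we obtain
\begin{equation}\label{id2}
y\,\cG^{(l)}+2s\,\cG^{(l+1)}=X_l\,\cG+\cG X_l^T,\qquad l=1,2.
\end{equation}
The right-hand side vanishes between any two null vectors of $\cG.$ This proves (b)
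for every real null vector.

Let $\mathcal N$ be the space of real vectors $\be$ with $\cG\be=0$ and
$\be^T\mathbf w=0.$ For $\be\in\mathcal N$ put $\tilde\be:=L^T\be.$ The last identity in
\eqref{id1} gives $\cG\tilde\be=0.$ Since $\cG^{(1)}\be=0,$ from \eqref{id1} and \eqref{id2} we get
\[
0=\tilde\be^T\big(y\,\cG^{(1)}+2s\,\cG^{(2)}\big)\be=2s\,|\tilde\be^T\mathbf w|^2.
\]
Thus $\mathcal N$ is invariant under $L^T.$ Its elements are then orthogonal to all the
vectors $L^l\mathbf w,$ which span $\mathbb C^m.$ Hence $\mathcal N=\{0\},$ i.e. the map
$\be\mapsto\be^T\mathbf w$ is injective on the real kernel of $\cG.$ For two real null
vectors the last identity in \eqref{id1} gives
$\im(\be_1^T\mathbf w\,\overline{\be_2^T\mathbf w})=0.$ The range of that map is therefore
a real line, which proves (a).
\end{proof}

The number of real zeros now follows from a count of eigenvalue crossings.

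\begin{theorem}\label{t:zeros}
For every $m\ge1$ the polynomial $H_m$ has exactly $m$ real zeros, and all of them are simple.
\end{theorem}

\begin{proof}
The real symmetric matrix $\cG_m[y\alpha+\alpha^2]$ is congruent, via
$\diag\{1,y^{-1},\dots,y^{1-m}\},$ to $y\,\cG_m[\alpha+y^{-2}\alpha^2].$ It is therefore
negative definite for large negative $y$ and positive definite for large positive $y.$
By Proposition~\ref{p:ker}, at each real zero of $H_m$ exactly one eigenvalue vanishes,
and its derivative in $y$ is $|\be^T\mathbf w|^2>0.$ Each such zero is thus simple and
raises the number of positive eigenvalues by one.
\end{proof}

Let us recall the definition of $\hat p_N$ from \cite{ZHFP}. We identify
$\mathbb C^{2N}$ with the power series modulo $\alpha^{2N}.$ The denominator $P_N$ of
the $N$th rational solution in that paper is, up to a constant, the double Wronskian
\[
\det\big[\partial_\xi\phi,\dots,\partial_\xi^N\phi,\
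\psi,\partial_\xi\psi,\dots,\partial_\xi^{N-1}\psi\big],\qquad
\phi=c_+e^{i\Theta},\quad\psi=c_-e^{-i\Theta}.
\]
Here $\Theta=(\alpha-1)\xi+(\alpha-1)^{-1}\eta,$ and $c_\pm(\alpha)$ are power series
that do not depend on $(x,t)$ and have nonzero constant terms. Give $x$ the weight $1$ and $t$
the weight $2.$ The part of $P_N$ of weight $N^2$ is $|t|^{N^2/2}\,\hat p_N(x/\sqrt{|t|}).$

\begin{corollary}\label{c:conj}
For every $N\ge1$ the polynomial $\hat p_N$ is a nonzero constant multiple of $H_N.$
In particular, it has exactly $N$ real zeros.
\end{corollary}

\begin{proof}
Column operations with constant coefficients turn the columns of the double Wronskian into
$\alpha^l(\alpha-1)\phi$ and $\alpha^l\psi$ with $0\le l<N.$ Dividing every column by $\psi,$
we see that $P_N$ is a nonzero constant multiple of $\det[h_{j+l+1}]_{j,l=0}^{N-1},$
where $h=\sum h_l\alpha^l$ is $(\alpha-1)\phi/\psi$ divided by its constant term.
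The factors $e^{\pm iNt}$ arising in this reduction cancel. Since
$\Theta=-t/2+x\alpha/2-\frac14(t-x)(\alpha^2+\alpha^3+\cdots),$ each $h_l$ has weight at
most $l.$ Its part of weight $l$ is the corresponding coefficient of $e^{2if}$ with
$f=x\alpha/2-t\alpha^2/4.$ The Hankel matrix of those coefficients is the Taylor matrix of
\[
\frac{e^{2if(\alpha)}-e^{2if(\beta)}}{\alpha-\beta}=2i\,e^{if(\alpha)}K(\alpha,\beta)\,e^{if(\beta)},
\]
and its determinant is
$(2i)^N\det\cG_N[f]=(2i)^N(\sqrt{|t|}/2)^{N^2}H_N(x/\sqrt{|t|}).$
\end{proof}

The Hankel determinant also shows that $H_m$ is, after a complex rescaling of the
variable, a multiple of the generalized Hermite polynomial $H_{m,m}$ of Noumi and Yamada
\cite{NY}. The simplicity of the zeros of those polynomials is known from the theory of the
fourth Painlev\'e equation. The point of Theorem~\ref{t:zeros} is the count.

\section{The long-time asymptotics}
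\label{sec5}

In this section we show that each solution in \eqref{sol} splits into $N$ algebraic
solitons as $t\to\pm\infty.$ The velocity $c:=\omega'/p'$ equals $4\zeta^2$ for
\eqref{dnls} and $(1-\zeta^4)/(1+\zeta^4)$ for \eqref{mtm}. In both cases $c'\ne0$ for
$\zeta>0,$ and so the numbers $c(\zeta_j)$ are distinct.

Let $y_{j1}<\dots<y_{jm_j}$ be the real zeros of $H_{m_j}.$ With $p,$ $c,$ $\varphi$ and
their derivatives evaluated at $\zeta_j,$ and with $s:=-\sgn(c't),$ we define
\begin{equation}\label{xjk}
x_{jk}(t):=c\,t+y_{jk}\sqrt{\frac{|c't|}{2p'}}-\frac{\varphi'}{p'}
-\frac{s\,y_{jk}^2}{12\,p'}\Big(\frac{c''}{c'}-\frac{p''}{p'}\Big).
\end{equation}
Let $\chi_{jk}:=\arg(\be^T\mathbf w),$ where $\be$ and $\mathbf w$ are as in
Proposition~\ref{p:ker} with $m=m_j$ and $y=y_{jk}.$ This number is defined modulo $\pi$ and
depends only on $m_j,$ $k,$ and $s.$ We put $\gamma_{jk}:=1/(2\zeta_j)-ip'(\zeta_j)(x-x_{jk}(t))$ and
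\begin{equation}\label{single}
\rho_{jk}:=\frac{e^{2i(\theta(\zeta_j)+\chi_{jk})}}{\gamma_{jk}},\qquad
\nu_{jk}:=\frac{\rho_{jk}}{\zeta_j^2},\qquad \delta_{jk}:=-\frac{\bar\gamma_{jk}}{\gamma_{jk}}.
\end{equation}
Let $q_{jk}$ and $(u_{jk},v_{jk})$ be obtained from \eqref{single} via \eqref{sol}.
At each fixed $t$ they are instances of \eqref{sol} with $N=1,$ i.e. algebraic solitons
of mass $4\pi$ centered at $x_{jk}(t).$

\begin{theorem}\label{t:long}
For any choice of $\zeta_j,$ $m_j,$ and $\varphi,$ as $t\to\pm\infty$ the solutions in \eqref{sol} satisfy
\[
\Big\|q-\sum_{j=1}^n\sum_{k=1}^{m_j}q_{jk}\Big\|_{L^2(\mathbb R)}\to0,\qquad
\Big\|(u,v)-\sum_{j=1}^n\sum_{k=1}^{m_j}(u_{jk},v_{jk})\Big\|_{L^2(\mathbb R)}\to0.
\]
Moreover, for each fixed $r,$ on the interval $|x-x_{jk}(t)|\le r$ the solution differs from
the soliton with the indices $j,k$ by $O(|t|^{-1/2}),$ uniformly in $x.$
\end{theorem}

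\begin{proof}
Fix $j$ and $k,$ write $y=y_{jk},$ and let $\epsilon=\epsilon_j:=(p'|c't|/2)^{-1/2}.$ On the
stated interval we have $p'\,(x-ct)=y/\epsilon+z$ with $z$ bounded. By differentiating
$\theta'(\zeta)=p'(\zeta)(x-c(\zeta)t)+\varphi'(\zeta)$ we obtain, coefficientwise,
\[
f_j=y\alpha+s\alpha^2+\epsilon\,(d_1\alpha+d_2\alpha^2+d_3\alpha^3)+O(\epsilon^2),
\]
\[
d_1=z+\varphi',\qquad d_2=\frac{y\,p''}{2p'},\qquad
d_3=\frac s3\Big(\frac{2p''}{p'}+\frac{c''}{c'}\Big).
\]
For $l\ne j$ the number $|\theta'(\zeta_l)|$ is comparable to $|t|.$ We take
$\epsilon_l=1/\theta'(\zeta_l),$ so that $f_l=\alpha+O(1/|t|).$ In the notation of
Proposition~\ref{p:ker}, from \eqref{scale} we get
\[
(S\Gamma S)_{jj}=-\frac i\epsilon\,\cG+\frac1{2\zeta_j}\,\cG^{(1)}-i\sum_{l=1}^3d_l\,\cG^{(l)}+O(\epsilon).
\]
Regard $\be$ as a vector in $\mathbb R^N$ supported in the $j$th block.
Proposition~\ref{p:ker}(b) and \eqref{xjk} yield
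\[
\be^TS\Gamma S\,\be=|\be^T\mathbf w|^2\Big[\frac1{2\zeta_j}
-i\Big(d_1-\frac{sy}2d_2+\frac{y^2}4d_3\Big)\Big]+O(\epsilon)
=|\be^T\mathbf w|^2\,\gamma_{jk}+O(\epsilon),
\]
which is bounded away from zero. The entries of $S\Gamma S$ that couple $\be$ to
$\be^\perp$ are bounded. Up to a bounded matrix, the compression of $S\Gamma S$ to
$\be^\perp$ is the direct sum of $-i\cG/\epsilon,$ restricted to the range of $\cG,$
and the matrices $-i\cG_{m_l}[\alpha]/\epsilon_l$ with $l\neq j.$ The inverse of that compression is
therefore $O(\epsilon).$ The Schur complement formula now gives
\[
(S\Gamma S)^{-1}=\frac{\be\,\be^T}{|\be^T\mathbf w|^2\,\gamma_{jk}}+O(\epsilon).
\]
Using this and the first line of \eqref{scale} in \eqref{rnd}, and noting that
$\gamma_{jk}+\bar\gamma_{jk}=1/\zeta_j,$ we find
$(\rho,\nu,\delta)=(\rho_{jk},\nu_{jk},\delta_{jk})+O(\epsilon).$ This is the local assertion.

By Theorem~\ref{t:zeros} there are exactly $N$ centers, and their mutual distances
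tend to infinity. On the union of the $N$ intervals $|x-x_{jk}(t)|\le r,$ the difference
between the solution and the sum of the solitons thus tends to zero uniformly. The mass of
the solution on that union tends to $4\pi N-O(1/r).$ By Theorem~\ref{t:mass}(b), the
limit of the mass outside the union is $O(1/r).$ The sum of the solitons obeys the same bound
there. Letting $r\to\infty$ completes the proof.
\end{proof}

For \eqref{dnls} the last term in \eqref{xjk} vanishes, and
\[
x_{jk}(t)=4\zeta_j^2\,t+y_{jk}\sqrt{2|t|}-\frac{\varphi'(\zeta_j)}{2\zeta_j}.
\]
For \eqref{mtm} in the rest frame $\zeta_j=1$ we get $x_{jk}(t)=y_{jk}\sqrt{|t|}-\varphi'(1).$

\section{The Jost solutions for potentials with an analytic tail}
\label{sec6}

In this section the time is fixed, and we obtain a spectral criterion for a potential
in \eqref{kn} to have the form \eqref{sol}. Throughout the section we assume that
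$q\in C^1(\mathbb R)$ and that $q$ and $q'$ are bounded.

\begin{definition}\label{d:tail}
The potential $q$ has an analytic tail at $+\infty,$ with the frequency
$\lambda_0\in\mathbb R,$ if $q(x)=e^{2i\lambda_0x}R(x)$ for all $x$ greater than some $r_0>0,$
where $R$ is analytic in the complex region $|x|>r_0$ and tends to zero at infinity.
The case $R\equiv0$ is allowed. An analytic tail at $-\infty$ is defined in the same way with $x<-r_0.$
\end{definition}

If $F$ has the first symmetry in \eqref{sym}, then $F_{11},$ $F_{22},$ $F_{12}/\zeta,$
$F_{21}/\zeta$ depend only on $\lambda.$ The analytic continuation of $F$ in $\lambda$ refers
to these four functions. When $\im\lambda>0$ we take $\zeta$ in the first quadrant.

An analytic tail need not be integrable. The next proposition shows that the Jost
solutions still exist and that they can be continued far beyond the usual half planes.

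\begin{proposition}\label{p:jost}
Assume that $q$ has an analytic tail at $+\infty,$ and let $k:=\lambda-\lambda_0.$
Then the following statements hold:
\begin{enumerate}
\item[\rm(a)] For real $k\ne0,$ the system \eqref{kn} has a unique matrix solution $\Psi$
with $\Psi e^{-i\lambda x\sigma_3}\to I$ as $x\to+\infty.$ It satisfies \eqref{sym} and $\det\Psi=1.$
\item[\rm(b)] From the half line $\pm k>0$ it has an analytic continuation $\Psi^\pm$ to the
universal cover of $\{k\ne0\}.$ For each real $x$ there is a constant $C$ such that
\begin{equation}\label{type}
|\Psi^\pm(x)|\le Ce^{C|\lambda|}\big(1+|k|^{-C}\big),\qquad |\arg(\pm k)|\le\pi.
\end{equation}
\item[\rm(c)] In the half plane $\im\lambda>0$ adjacent to both half lines, the first columns
of $\Psi^+$ and $\Psi^-$ coincide and are square integrable at $+\infty.$ There is a point
$x_0$ such that $|e^{-i\lambda x_0}\Psi^\pm_{11}(x_0)-1|\le1/2$ for $\im\lambda\ge1.$
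\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal R(x)$ be the off-diagonal matrix with the entries $R(x)$ and
$\overline{R(\bar x)},$ which is analytic for $|x|>r_0.$ With
$\psi=e^{i\lambda_0x\sigma_3}\phi,$ for $x>r_0$ the system becomes
\begin{equation}\label{phi}
\phi'=(ik\sigma_3+\zeta\mathcal R)\,\phi.
\end{equation}
We use a transformation of the Harris--Lutz type \cite{HL}. Let
$Y:=(i\zeta/2k)\,\sigma_3\mathcal R,$ so that $[ik\sigma_3,Y]=-\zeta\mathcal R.$ The substitution
$\phi=(I+Y)\chi$ gives
\begin{equation}\label{chi}
\chi'=(ik\sigma_3+E)\,\chi,\qquad E:=(I+Y)^{-1}(\zeta\mathcal RY-Y').
\end{equation}
Let $r(k):=r_1(1+1/|k|)$ with $r_1$ large. Since $|\zeta|+|\zeta|^2\le C(1+|k|),$ for
$|x|\ge r(k)$ we have
\[
|Y|\le C(1+1/|k|)\,|x|^{-1}\le C/r_1,\qquad |E|\le C(1+1/|k|)\,|x|^{-2}.
\]
The integral of $|E|$ along any radial ray in $|x|\ge r(k)$ is thus at most $C/r_1,$
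uniformly in $k\neq0.$

For $\pm k=|k|e^{i\vartheta}$ consider the ray $e^{-i\vartheta}[r(k),\infty),$ on which
$kx$ is real. There the equation
\begin{equation}\label{volt}
\chi(x)=e^{ikx\sigma_3}-\int_x^\infty e^{ik(x-x')\sigma_3}E(x')\,\chi(x')\,dx'
\end{equation}
has a unique bounded solution by iteration, and $|\chi|\le2.$ The case $\vartheta=0$
gives the existence in (a). Two such solutions differ by a constant factor, which must be
$I,$ and the remaining claims in (a) follow from this uniqueness and from
$\operatorname{tr}U=0.$ In the variable $X=kx,$ equation \eqref{volt} can be posed, locally in
$k,$ on a fixed real half line, with the kernel $k^{-1}E(X/k)$ analytic in the spectral
parameter. Its solution is therefore analytic in that parameter. We continue
$\phi=(I+Y)\chi$ by \eqref{phi} radially to $|x|=r_1,$ and then along that circle from
$\arg x=-\vartheta$ to $\arg x=0.$ After that we continue $\psi$ along the real axis by
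\eqref{kn}. This defines $\Psi^\pm.$ On the radial segment, the integral of the norm of the
coefficient matrix in \eqref{phi} is at most $r_1+C|\zeta|\log(1+1/|k|).$ For
$|\vartheta|\le\pi,$ the corresponding integral over the rest of the path is
$O(1+|\lambda|).$ Gronwall's inequality gives \eqref{type}.

For (c) we stay on the real ray $x\ge r(k).$ By \eqref{volt}, the first column
$\mathbf n$ of $e^{-ikx}\chi$ satisfies
\[
\mathbf n(x)=\begin{bmatrix}1\\0\end{bmatrix}
-\int_x^\infty\diag\{1,e^{2ik(x'-x)}\}\,E(x')\,\mathbf n(x')\,dx'.
\]
This equation is solvable by iteration for all $k\ne0$ with $\im k\ge0.$ Its solution is
analytic in the open half plane, is continuous up to both half lines, and lies within
$C/r_1$ of $(1,0)^T.$ By the uniqueness of analytic continuation it yields the first
columns of both $\Psi^+$ and $\Psi^-.$ We may take $x_0=2r_1.$
\end{proof}

At the other end of the line we need only the Weyl solution, for which no tail is required.

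\begin{proposition}\label{p:weyl}
There is a constant $\Lambda\ge1$ such that the following statements hold for $\im\lambda\ge\Lambda$:
\begin{enumerate}
\item[\rm(a)] The solutions to \eqref{kn} that are square integrable at $-\infty$ form a
one-dimensional space. They satisfy $|\psi_1|\le|\psi_2|/2$ for all $x,$ and the one with
$\psi_2(0)=1$ is analytic in $\lambda.$
\item[\rm(b)] A nonzero solution that is square integrable at $+\infty$ satisfies
$|\psi_2|\le|\psi_1|/2$ for all $x.$ The ratio of the values of $|e^{-i\lambda x}\psi_1|$ at
any two fixed points is bounded uniformly in $\lambda.$
\end{enumerate}
\end{proposition}

\begin{proof}
We use \eqref{chi} on the whole real line, with $k$ replaced by $\lambda$ and $\mathcal R$ by
$Q[q].$ For large $|\lambda|$ we have $|Y|\le1/8,$ and $E$ is bounded uniformly in $x$ and
$\lambda.$ Let $J_-:=|\chi_2|^2-16|\chi_1|^2$ and $J_+:=16|\chi_2|^2-|\chi_1|^2.$ Then
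$J_\pm'\ge(2\im\lambda-C)|\chi|^2\ge|\chi|^2$ when $\Lambda$ is large. If $\chi\ne0$ is square
integrable at $-\infty,$ then $J_-$ increases from the limit zero, and so
$|\chi_1|<|\chi_2|/4.$ If it is square integrable at $+\infty,$ then $J_+<0,$ and so
$|\chi_2|<|\chi_1|/4.$ These bounds give the two inequalities for $\psi=(I+Y)\chi.$
In the second case we also have $\chi_1'/\chi_1=i\lambda+O(1),$ which completes (b).

The inequality in (a) excludes two independent solutions. For the existence, take the
solution with $\chi_1(-l)=0$ and $\chi_2(0)=1,$ where $l$ is a positive integer. This normalization
is possible because $J_->0$ for $x\ge-l.$ That solution is analytic in $\lambda$ and satisfies
$|\chi_1(0)|\le1/4$ and $\int_{-l}^0|\chi|^2dx\le J_-(0)\le1.$ By Montel's theorem and Fatou's
lemma, a subsequence converges as $l\to\infty$ to a solution that is analytic in $\lambda$
and square integrable at $-\infty.$
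\end{proof}

We are now ready for the criterion.

\begin{theorem}\label{t:crit}
Assume that $q$ has an analytic tail at $+\infty$ with the frequency $\lambda_0.$ Assume also
that the second columns of $\Psi^+$ and $\Psi^-$ are square integrable at $-\infty$ whenever
$\im\lambda$ is large enough. Then either $q\equiv0,$ or $\lambda_0>0$ and
$q=2i\bar\delta^2\rho,$ where $n=1,$ $\zeta_1=\sqrt{\lambda_0},$ and
$\theta=\zeta^2x+\varphi(\zeta)$ for some $N\ge1$ and some real polynomial $\varphi.$
\end{theorem}

\begin{proof}
We enlarge $\Lambda$ so that the hypothesis holds for $\im\lambda\ge\Lambda.$ There the first
columns of $\Psi^\pm$ are equal, the second columns are proportional by
Proposition~\ref{p:weyl}(a), and both determinants equal $1.$ Hence $\Psi^+=\Psi^-$ in the
upper half plane, and by \eqref{sym} also in the lower one. Thus $\Psi$ is single valued and
analytic for $\zeta^2\ne\lambda_0.$ By \eqref{type} it has at most poles at $\zeta^2=\lambda_0.$

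Fix $x$ and let $\tilde M:=\Psi e^{-i\lambda x\sigma_3}.$ For $\im\lambda\ge\Lambda,$
Propositions~\ref{p:jost}(c) and \ref{p:weyl} show that $|\tilde M_{11}|$ is bounded above and
below and that
\[
|\tilde M_{21}|\le\tfrac12|\tilde M_{11}|,\qquad |\tilde M_{12}|\le\tfrac12|\tilde M_{22}|,\qquad
1=|\det\tilde M|\ge\tfrac34|\tilde M_{11}\tilde M_{22}|.
\]
So $\tilde M$ is bounded for $\im\lambda\ge\Lambda,$ and by symmetry for $\im\lambda\le-\Lambda.$
By \eqref{type} and the Phragm\'en--Lindel\"of theorem, it is also bounded in the two half strips
$|\im\lambda|\le\Lambda,$ $|\re\lambda|\ge|\lambda_0|+1.$ Consequently $\tilde M$ is rational in
$\zeta$ and finite at infinity. By parity $\tilde M(\infty)$ is diagonal.

For imaginary $\zeta$ the matrix $U$ is skew-Hermitian, and hence $\tilde M$ is unitary.
Thus $\tilde M$ has no poles on the imaginary axis, including $\zeta=0.$ If it has no poles at
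all, it is constant in $\zeta$ and diagonal, and \eqref{kn} gives $q\equiv0.$
Otherwise $\lambda_0=\zeta_1^2$ with $\zeta_1>0,$ and $\Psi$ has a pole of some order $N\ge1$ at
$\zeta_1.$ That order does not depend on $x$ because $\Psi(x)\Psi(0)^{-1}$ is entire in $\zeta$ with determinant $1.$

For real $\zeta$ we have $\Psi_{22}=\bar\Psi_{11},$ $\Psi_{21}=\bar\Psi_{12},$ and
$|\Psi_{11}|^2-|\Psi_{12}|^2=1.$ Hence all four entries have a pole of exact order $N.$
The function $h:=-\Psi_{12}/\Psi_{11},$ evaluated at $x=0,$ is analytic at $\zeta_1,$ and
$|h|^2=1+O((\zeta-\zeta_1)^{2N})$ for real $\zeta.$ The Taylor polynomial of $\log h$ of degree
$2N-1$ is therefore $2i\varphi$ with $\varphi$ real. It follows that
\begin{equation}\label{dep}
\Psi(x)\begin{bmatrix}e^{i\varphi}\\ e^{-i\varphi}\end{bmatrix}=O\big((\zeta-\zeta_1)^N\big)
\end{equation}
holds at $x=0.$ Indeed, the first component is $\Psi_{11}e^{-i\varphi}(e^{2i\varphi}-h),$ and the
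second is its conjugate for real $\zeta.$ Since $\Psi(x)\Psi(0)^{-1}$ is entire, \eqref{dep}
holds for all $x.$ Thus $\tilde M(\infty)^{-1}\tilde M$ is the matrix $M$ of
Proposition~\ref{p:int}. At $\zeta=0$ we have $U=0$ and $\tilde M=I,$ and so
$\tilde M=D^{-1}M.$ Hence $\Psi$ is the matrix in Theorem~\ref{t:sol} at $t=0,$ and the two
potentials coincide.
\end{proof}

\section{The classification}
\label{sec7}

In this section we use the time evolution to verify the hypothesis of
Theorem~\ref{t:crit}. For \eqref{dnls} we exploit the growth of the time factor at
$\lambda=\infty,$ and for \eqref{mtm} we exploit its essential singularity at $\lambda=0.$

We start with the two-time theorem for \eqref{dnls}. The two tails in it may have different
frequencies, and no analyticity is assumed at $-\infty$ or at other times.

\begin{theorem}\label{t:dnls}
Assume that $q\in C(\mathcal I;H^3(\mathbb R))$ solves \eqref{dnls} on an interval $\mathcal I,$
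and that $q(\cdot,t_0)$ and $q(\cdot,t_1)$ have analytic tails at $+\infty$ for some $t_0<t_1$ in
$\mathcal I.$ Then either $q\equiv0,$ or $q$ is given on $\mathbb R\times\mathcal I$ by
\eqref{sol} with $n=1.$ In particular, the nonzero rational solutions to \eqref{dnls} are
exactly those given by \eqref{sol} with $n=1.$
\end{theorem}

\begin{proof}
Let $T:=t_1-t_0.$ With $V$ as in \eqref{Vd}, let $W(x,\zeta)$ be the value at $t_1$ of the
solution to $W_t=VW$ that equals $I$ at $t_0.$ By the compatibility condition, $W$ maps solutions
to \eqref{kn} at $t_0$ to solutions at $t_1.$ It is entire in $\zeta$ and, for each $\zeta,$
bounded in $x.$ Since $q$ and $q_x$ tend to zero as $x\to+\infty$ uniformly on $[t_0,t_1],$ we
have $W\to e^{-2i\lambda^2T\sigma_3}$ in that limit. We use the subscripts $0$ and $1$ for the two times.
The uniqueness in Proposition~\ref{p:jost}(a) gives
\begin{equation}\label{evol}
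W\Psi_0^\pm=\Psi_1^\pm\,e^{-2i\lambda^2T\sigma_3}
\end{equation}
for large positive $\pm\lambda,$ and hence in the upper half plane.

Fix one of the two signs, and choose $\Lambda$ large enough for both times. For $l=0,1$ and
$\im\lambda\ge\Lambda,$ write the normalized solution of Proposition~\ref{p:weyl}(a) at $t_l$ as
$\Psi_l^\pm\,(b_l,a_l)^T.$ Evaluating at $x=0$ and using \eqref{type}, we see that $a_l$ and $b_l$ are
analytic and $O(e^{C|\lambda|}).$ Moreover $a_l\ne0,$ because by Proposition~\ref{p:weyl} no nonzero
solution is square integrable at both ends. Since $W$ preserves square integrability at
$-\infty,$ from \eqref{evol} we obtain
\[
F:=a_1b_0=e^{4i\lambda^2T}a_0b_1.
\]
In the variable $z=\lambda-i\Lambda,$ we thus have $\log|F|\le C(1+|z|)$ for $\im z\ge0,$ and
$\log|F|\le C(1+|z|)-2T|z|^2$ for $\pi/8\le\arg z\le3\pi/8.$

Fix $z_0$ with $\im z_0>0,$ and consider the harmonic measure at $z_0$ of the half disk
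$|z|<r,$ $\im z>0.$ As $r\to\infty,$ its density on the diameter is $O(1/(1+z^2)),$ the semicircle
has measure $O(1/r),$ and the arc in the above sector has measure at least $c_0/r$ with $c_0>0.$
Since $\log|F|$ is subharmonic, we get
$\log|F(z_0)|\le C\log r-2c_0Tr.$ Hence $F\equiv0$ and $b_0\equiv0.$

The second columns of $\Psi_0^+$ and $\Psi_0^-$ are therefore square integrable at $-\infty.$ We
apply Theorem~\ref{t:crit} and add $t_0\,\omega$ to the polynomial $\varphi$ obtained there.
This shows that at $t_0$ the solution $q$ equals a solution $\tilde q$ that is either zero or given by
\eqref{sol} with $n=1.$ The difference $d:=q-\tilde q$ satisfies
$d_t=id_{xx}-[(|q|^2+|\tilde q|^2)\,d+q\tilde q\,\bar d\,]_x.$ An integration by parts gives
\[
\partial_t\int|d|^2dx=-\int(|q|^2+|\tilde q|^2)_x\,|d|^2dx-\re\int(q\tilde q)_x\,\bar d^{\,2}dx,
\]
and Gronwall's inequality yields $d\equiv0$ on $\mathcal I.$

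Finally, on a time interval where the leading coefficient in $x$ of its denominator does not
vanish, any rational solution is continuous with values in $H^3$ and has analytic tails.
It agrees with $\tilde q$ on that interval, and hence everywhere by analytic continuation.
The converse is Theorem~\ref{t:mass}(c).
\end{proof}

For \eqref{mtm} we use rationality in both variables, and we compare two characteristic lines
instead of two times.

\begin{theorem}\label{t:mtm}
The nonzero rational solutions to \eqref{mtm} are exactly those given by \eqref{sol} with $n=1.$
\end{theorem}

\begin{proof}
In view of Theorem~\ref{t:mass}(c), we only need to show that a nonzero rational solution $(u,v)$
has that form. By \eqref{char}, neither component vanishes identically. We integrate the closed form
$|v|^2d\xi-|u|^2d\eta$ around characteristic triangles with their base on $t=0.$ Since the mass is
finite, this shows that $\int|v|^2d\xi<\infty$ for each $\eta.$

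Choose $\eta_0<\eta_1$ so that the leading coefficients in $\xi$ of the numerators and denominators
of the two rational factors do not vanish on $[\eta_0,\eta_1].$ Uniformly on that interval, $v$ has the
exact order $|\xi|^{-d}$ for an integer $d\ge1,$ and its $\eta$-derivatives are $O(|\xi|^{-d}).$ From
$(|u|^2)_\xi=-(|v|^2)_\eta=O(\xi^{-2})$ we see that $u$ is bounded. The second equation in
\eqref{char} then gives $u=O(|\xi|^{-d}),$ and by rationality the same holds for the
$\eta$-derivatives of $u.$ The plane wave depends on $\xi$ through $e^{-2i\lambda_0\xi},$ where
$\lambda_0:=-k_1-k_2.$ If $\lambda_0$ were zero, we would have $u_\xi=O(|\xi|^{-d-1}),$ and the first
equation in \eqref{char} would give $v=O(|\xi|^{-d-1}).$ Hence $\lambda_0\ne0.$

Define $\delta$ and $q$ by \eqref{del} and \eqref{Vm}. Since $|v|^2$ is rational and $O(\xi^{-2}),$ its
primitives are analytic at $\xi=\infty.$ On the lines $\eta=\eta_0$ and $\eta=\eta_1$ the potential
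$q$ therefore has analytic tails at both ends, all with the frequency $\lambda_0.$ We use the
subscripts $0$ and $1$ for those lines. The substitution $\psi(\xi)\mapsto\sigma_1\psi(-\xi)$ turns
\eqref{kn} into the same system with the potential $-\overline{q(-\xi)}.$
Proposition~\ref{p:jost} thus also provides solutions $\phi_l^\pm$ that behave like
$(0,e^{-i\lambda\xi})^T$ as $\xi\to-\infty$ when $\pm k>0.$ They continue analytically to the universal
cover of $\{k\ne0\},$ and they are nonzero and square integrable at $-\infty$ when $\im\lambda>0.$ Write
$\phi_l^\pm=\Psi_l^\pm\,(b_l,a_l)^T$ for a fixed sign.

Let $T:=\eta_1-\eta_0.$ For $\lambda\neq0,$ the transport matrix of $\psi_\eta=V\psi$ from $\eta_0$ to
$\eta_1$ tends to $e^{iT\sigma_3/\lambda}$ as $\xi\to\pm\infty.$ Arguing as for \eqref{evol} at both ends, we get
\[
b_1=e^{2iT/\lambda}\,b_0.
\]
Because $\lambda_0\ne0,$ the functions $b_0/\zeta$ and $b_1/\zeta$ continue analytically through the upper
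half plane to a full neighborhood of $\lambda=0.$ Since $e^{2iT/\lambda}$ is not meromorphic there, we
must have $b_0\equiv0.$ Theorem~\ref{t:crit} therefore applies on the line $\eta=\eta_0.$ We subtract
from the resulting $\varphi$ the Taylor polynomial of $\eta_0\zeta^{-2}$ at $\zeta_1$ of degree $2N-1.$
This gives a solution $(\tilde u,\tilde v)$ of the form \eqref{sol}, with $n=1,$ that has the same $q$ on that line.

On that line $|v|=|\tilde v|,$ and by \eqref{del} the two functions $\delta$ differ by a constant
factor. Hence $v$ is a unimodular constant times $\tilde v.$ By adding a constant to $\varphi$ we
arrange that $v=\tilde v$ there. We now show by induction on $l\ge0$ that the $\eta$-derivatives of
order $l$ of the two solutions agree on the line. For the second components this is known when $l=0,$
and for $l\ge1$ it follows from the induction hypothesis and the second equation in \eqref{char}. The first
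equation then shows that $\Delta:=\partial_\eta^l(u-\tilde u)$ satisfies $i\Delta_\xi=2|v|^2\Delta.$
Thus $|\Delta|$ is constant along the line. It tends to zero at infinity, by the bounds on $u$ above
and by parts (a) and (c) of Theorem~\ref{t:mass}. Hence $\Delta=0.$ Both solutions are real analytic near
all but finitely many points of the line and extend meromorphically to $\mathbb C^2.$ They therefore coincide.
\end{proof}

The last result says that the parametrization has no redundancy.

\begin{corollary}\label{c:param}
For each of \eqref{dnls} and \eqref{mtm}, the mass of a nonzero rational solution is $4\pi N$ for a
positive integer $N.$ Formula \eqref{sol} is a bijection from the pairs $(\zeta_1,\varphi)$ onto the
rational solutions with that mass. Here $\zeta_1>0,$ and $\varphi$ is a real polynomial of degree less
than $2N,$ taken modulo the constants in $\pi\mathbb Z.$ Each such solution splits into $N$
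algebraic solitons as described in Theorem~\ref{t:long}.
\end{corollary}

\begin{proof}
Only the injectivity remains to be shown. The plane wave determines $\zeta_1.$ By
Theorem~\ref{t:mass}(a), the matrix $\Psi$ of Theorem~\ref{t:sol} is the Jost solution on the line
$t=0$ for \eqref{dnls}. It is the Jost solution on the line $\eta=0$ for \eqref{mtm}, where $\delta$ is fixed
by its limit $1$ at infinity. Hence $\Psi$ is determined by the solution. Its pole at $\zeta_1$ has the
exact order $N.$ Otherwise, the last part of the proof of Theorem~\ref{t:crit} would represent the
potential $q$ on that line with a smaller $N,$ or make it zero, contrary to $\int|q|^2=4\pi N.$
At $x=t=0,$ formula \eqref{dep} now gives
$e^{2i\varphi}=-\Psi_{12}/\Psi_{11}+O((\zeta-\zeta_1)^{2N}),$ which determines $\varphi$ modulo $\pi\mathbb Z.$
\end{proof}

\end{document}
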